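\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\cc{\mathbf{c}}
\def\ee{\mathbf{e}}
\def\gv{\mathbf{g}}
\def\xx{\mathbf{x}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\eps{\varepsilon}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dep}{dep}

\title[Stability of the non-leaving-face property]{The non-leaving-face property is stable in finite mutation type, but not for all cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any cluster algebra, a path with ends in a face and at most three more edges than a geodesic stays within distance two of that face. The number three is optimal. In finite mutation type, the distance to the face is at most linear in the number of extra edges. In a cluster algebra of rank five, five extra edges allow an arbitrarily large distance.
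\end{abstract}

\maketitle

\section{Introduction}

A shortest sequence of flips between two triangulations of a convex polygon never removes a diagonal common to both. This lemma is due to Sleator, Tarjan and Thurston \cite{STT}. Ceballos and Pilaud \cite{CP} named it the non-leaving-face property and extended it to types $B$, $C$ and $D$, and Williams \cite{W} treated all finite Coxeter groups. Flip graphs of surfaces were handled by Disarlo and Parlier \cite{DP} and, without punctures, by Br\"ustle and Zhang \cite{BZ}. Fu, Geng and Liu \cite{FGL} then proved the property for the exchange graph of every skew-symmetrizable cluster algebra.

These theorems concern exact geodesics. Let $\gamma$ be any path with both ends in a face. Its \emph{excess} is its length minus the distance between its ends. Its \emph{depth} is the largest distance from one of its vertices to the face. The theorem of \cite{FGL} says that excess $0$ forces depth $0$. We call the non-leaving-face property \emph{stable} for a cluster algebra if the depth is bounded by a function of the excess.

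Our main result is Theorem \ref{t:main}. In every cluster algebra, excess $0,1,2,3$ forces depth at most $0,0,1,2$ respectively. For arbitrary excess $e$, the depth is at most $m\lfloor e/2\rfloor$, where $m$ is the number of exchange matrices met along the path. Hence all cluster algebras of finite mutation type, including those from surfaces and orbifolds, are stable with a linear bound.

Section \ref{s:sharp} shows where this ends. At excess $4$ there is no bound valid for all cluster algebras (Theorem \ref{t:four}). Moreover, stability is false in general: a single cluster algebra of rank $5$ has paths of excess $5$ and unbounded depth (Theorem \ref{t:five}).

We use the projection of \cite{FGL}, given by Bongartz completion \cite{CGY}, together with its analogue for the opposite exchange matrices (cf.\ the co-completion in \cite{C}). Counting the edges that a projection collapses goes back to \cite{STT}. In the rank $5$ example we use a homomorphism to $\mathbb Z$ to show that a wandering path is a geodesic. Rafi and Verberne \cite{RV} used this idea in a mapping class group.

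\section{Background on cluster algebras}

We follow \cite{FZ4} and write $[b]_+=\max(b,0)$. A seed pattern of rank $n$ attaches a seed $(\xx_t,B_t)$ to each vertex $t$ of the $n$-regular tree. Here $\xx_t=(x_{1;t},\dots,x_{n;t})$, and $B_t=(b_{ij;t})$ is an integer matrix such that $DB_t$ is skew-symmetric for a fixed positive diagonal matrix $D=\operatorname{diag}(d_1,\dots,d_n)$. The mutation $\mu_k$ negates row $k$ and column $k$, and adds $\operatorname{sgn}(b_{ik})[b_{ik}b_{kj}]_+$ to every other entry $b_{ij}$. It \emph{removes} $x_k$ and \emph{creates} the variable $x_k'$ given by
\[
x_kx_k'=\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}.
\]
We denote a seed by its vertex $t$, and we allow its entries to be renumbered. The set of its variables is the \emph{cluster} $[t]$. Two variables are \emph{compatible} if some cluster contains both.

\begin{theorem}[{\cite[Sections 6 and 7]{CL}, \cite{GHKK}}]\label{t:CL}\leavevmode
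\begin{enumerate}
\item[(a)] A cluster determines its seed up to renumbering. The clusters are the maximal sets of pairwise compatible variables. Two clusters differ by a mutation if and only if they share $n-1$ variables.
\item[(b)] Whether $x_{i;t}=x_{j;t'}$ does not change when coefficients are added to the pattern.
\item[(c)] A cluster variable $x$ is a Laurent polynomial in $\xx_t$ with non-negative coefficients. If $\zeta\in[t]$ and $\zeta\ne x$, then the lowest exponent of $\zeta$ in this expansion is at most $0$. It equals $0$ if and only if $x$ and $\zeta$ are compatible.
\end{enumerate}
\end{theorem}

In particular, the two variables exchanged by a mutation are incompatible. Also, a cluster variable outside $[t]$ is incompatible with some member of $[t]$, so it is not a polynomial in $\xx_t$.

Let $C^s_t$ be the $C$-matrix of $t$ with respect to the initial seed $s$, and let $\cc^s_{j;t}$ be its columns. Thus $C^s_s$ is the identity matrix, with columns $\ee_1,\dots,\ee_n$. We need the recursion only when $\cc^s_{k;t}\geq0$. In that case, for $t'=\mu_kt$,
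\begin{equation}\label{e:c}
\cc^s_{k;t'}=-\cc^s_{k;t},\qquad \cc^s_{j;t'}=\cc^s_{j;t}+[b_{kj;t}]_+\,\cc^s_{k;t}\quad(j\neq k).
\end{equation}
Let $\gv(x;s)=(g_1(x;s),\dots,g_n(x;s))^{T}$ be the $g$-vector of a cluster variable $x$ with respect to $s$. A vector is \emph{sign-coherent} if it does not have both a positive and a negative entry.

\begin{theorem}[\cite{GHKK,NZ}; see also {\cite[Section 3]{CL}}]\label{t:trop}
Let $s$ and $t$ be seeds, and let $s'=\mu_ks$.
\begin{enumerate}
\item[(a)] The columns of $C^s_t$ and of $(C^s_t)^{-1}$ are sign-coherent.
\item[(b)] We have $C^{s'}_t=EC^s_t$, where $E$ agrees with the identity matrix outside row $k$ and has $(k,k)$-entry $-1$.
\item[(c)] We have $\gv(x_{i;t};s)^TD\,\cc^s_{j;t}=d_i\delta_{ij}$.
\item[(d)] Distinct cluster variables have distinct $g$-vectors, and $\gv(x_{i;s};s)=\ee_i$.
\item[(e)] Put $\gv=\gv(x;s)$ and $\gv'=\gv(x;s')$. Then $g'_k=-g_k$, and
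\[
g'_i=g_i+[b_{ik;s}]_+[g_k]_+-[-b_{ik;s}]_+[-g_k]_+\qquad(i\ne k).
\]
\end{enumerate}
\end{theorem}

For a sign $\eps\in\{+,-\}$, the seeds $(\xx_t,\eps B_t)$ form a pattern with the same clusters. We call it the \emph{pattern of sign $\eps$} and write $\gv^\eps(x;s)$ for its $g$-vectors.

\section{Stability of the non-leaving-face property}

\subsection{Background on exchange graphs and projections}

The exchange graph $\GG$ has the clusters as vertices and the mutations as edges. Its distance function is denoted by $d$. For a subset $U$ of a cluster, the \emph{face} $\FF_U$ is the full subgraph on the clusters containing $U$. We write $\FF_x$ for $\FF_{\{x\}}$.

Paths may repeat vertices. Let $\gamma$ be a path of length $\ell(\gamma)$ whose ends $u,v$ lie in a given face $\FF$. We put
\[
\exc(\gamma)=\ell(\gamma)-d(u,v),\qquad \dep(\gamma)=\max_{w\in\gamma}d(w,\FF).
\]
Once $u$ is numbered, $\gamma$ becomes a sequence of seeds related by mutations. Let $m(\gamma)$ be the number of distinct exchange matrices in this sequence.

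\begin{theorem}[{\cite[Theorem 4.14]{CGY}, \cite[Section 3.2]{FGL}}]\label{t:FGL}
Let $U$ be a subset of a cluster. For each seed $s$ there is a unique cluster $P_U(s)=[v]$ that contains $U$ and satisfies $\cc^s_{j;v}\ge0$ whenever $x_{j;v}\notin U$. The map $[s]\mapsto P_U(s)$ fixes every vertex of $\FF_U$ and sends adjacent clusters to equal or adjacent clusters. Every geodesic with ends in $\FF_U$ lies in $\FF_U$.
\end{theorem}

Applying this to the patterns of both signs gives two projections $P^+_U,P^-_U\colon\GG\to\FF_U$. The theorem also shows that faces are connected. By Theorem \ref{t:CL}(b), a face is therefore the exchange graph of the corresponding principal submatrix.

\subsection{Main result}

\begin{definition}
The edge between $s$ and $\mu_ks$ is \emph{$\eps$-active} for $U$ if $g^\eps_k(x;s)\neq0$ for some $x\in U$. It is \emph{active} if it is $\eps$-active for at least one sign.
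\end{definition}

By Theorem \ref{t:trop}(e), this notion is symmetric in the two ends of the edge. Moreover, the vectors $\gv^\eps(x;\cdot)$ with $x\in U$ change only along $\eps$-active edges. An edge that removes or creates a member of $U$ is active for both signs.

The first lemma is a quantitative reading of the argument in \cite{FGL}.

\begin{lemma}\label{l:active}
For each sign $\eps$, a path $\gamma$ with ends in $\FF_U$ has at most $\exc(\gamma)$ edges that are $\eps$-active for $U$.
\end{lemma}

\begin{proof}
We work in the pattern of sign $\eps$. Suppose that the edge between $s$ and $s'=\mu_ks$ is $\eps$-active, and write $P^\eps_U(s)=[v]$. Let $x_{j;v}\notin U$. If $\cc^s_{j;v}$ were a multiple of $\ee_k$, then Theorem \ref{t:trop}(c) would give $g^\eps_k(x;s)=0$ for all $x\in U$. So $\cc^s_{j;v}$ has a positive entry outside row $k$. By Theorem \ref{t:trop}(b), the vector $\cc^{s'}_{j;v}$ has the same entry there, and it is non-negative by sign-coherence. Hence $P^\eps_U(s')=[v]$.

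Thus $P^\eps_U$ collapses every $\eps$-active edge. Since $P_U^\eps(\gamma)$ joins the ends of $\gamma$, the claim follows.
\end{proof}

\begin{lemma}\label{l:one}
Suppose that $\mu_k$ creates $x$ at the seed $s$, and let $j\ne k$. If the edge from $s$ to $\mu_js$ is active for $\{x\}$, then $b_{jk;s}\neq0$. Otherwise $\mu_k$ also creates $x$ at $\mu_js$.
\end{lemma}

\begin{proof}
Theorem \ref{t:trop}(d) and (e) give
\begin{equation}\label{e:one}
\gv^\eps(x;s)=-\ee_k+\sum_i[-\eps b_{ik;s}]_+\,\ee_i .
\end{equation}
So the edge is active exactly when $b_{jk;s}\ne0$. If $b_{jk;s}=0$, then $\mu_j$ does not change the exchange relation in direction $k$.
\end{proof}

\begin{lemma}\label{l:two}
Suppose that $\mu_k$ creates $x$ at $s$ and that $b_{jk;s}\ne0$. Let $\pi$ be a geodesic from $s'=\mu_js$ to a seed $r$ that never mutates in direction $j$ or $k$. Assume that at most two variables of $r$ are incompatible with $x$. Then at every seed of $\pi$, the mutation $\mu_j$ followed by $\mu_k$ creates $x$.
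\end{lemma}

\begin{proof}
Put $X=x_{k;s}$, $z=x_{j;s}$, $Y=x_{j;s'}$ and $p=|b_{jk;s}|$. The exchange relations at $s$ have the form
\[
xX=z^pM_1+M_2,\qquad zY=Q.
\]
Here $M_1,M_2$ are monomials in the $x_{i;s}$ with $i\neq j,k$, and $Q$ is a binomial in the $x_{i;s}$ with $i\ne j$. Hence
\begin{equation}\label{e:poly}
xXY^p=Q^pM_1+Y^pM_2 .
\end{equation}
The right side is a polynomial in $\xx_{s'}$ with non-negative coefficients, and $Y$ does not divide it. So $Y$ is incompatible with $x$, and so is $X$. Both lie in $[r]$. Therefore $x\notin[r]$, and all other variables of $r$ are compatible with $x$.

Let $I$ be the set of indices $i\ne j,k$ with $b_{ij;s}\ne0$ or $b_{ik;s}\neq0$. For $i\in I$, the variable $\xi=x_{i;s'}$ occurs on the right side of \eqref{e:poly}. We claim that $\xi\in[r]$.

If not, choose $\zeta\in[r]$ incompatible with $\xi$. Then $\zeta\notin[s']$, so $\zeta\neq X,Y$. Expand both sides of \eqref{e:poly} in $\xx_r$ and apply Theorem \ref{t:CL}(c). On the left, the lowest exponent of $\zeta$ is $0$. That exponent is at most $0$ for every variable of $s'$, and it is negative for $\xi$. No cancellation occurs, so it is negative on the right. This contradiction proves the claim.

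By Theorem \ref{t:FGL}, the geodesic $\pi$ keeps every variable common to its ends. Hence it only mutates in directions $i\notin I\cup\{j,k\}$. For these directions $b_{ij;s'}=b_{ik;s'}=0$. Such mutations change neither columns $j$ and $k$ of the exchange matrix nor the variables in \eqref{e:poly}. The assertion follows.
\end{proof}

\begin{theorem}\label{t:main}
Let $\gamma$ be a path with both ends in a face of the exchange graph of a skew-symmetrizable cluster algebra, and let $e=\exc(\gamma)$.
\begin{enumerate}
\item If $e\le3$, then $\dep(\gamma)\le\max(e-1,0)$.
\item For every $e$, we have $\dep(\gamma)\le m(\gamma)\lfloor e/2\rfloor$.
\end{enumerate}
In particular, if the pattern has only finitely many exchange matrices, say $m$, then $\dep(\gamma)\le m\lfloor \exc(\gamma)/2\rfloor$ for all faces and all such paths.
\end{theorem}

\begin{proof}
Let the face be $\FF=\FF_U$.

(1) Assume that $\gamma$ leaves $\FF$. Every edge that removes or creates a member of $U$ is active for both signs. No edge does both, because the members of $U$ are compatible. By Lemma \ref{l:active}, we have $e\in\{2,3\}$, exactly one edge removes some $x\in U$, and exactly one later edge restores it. The other members of $U$ are never mutated. So an edge of $\gamma$ is $\eps$-active for $U$ if and only if it is $\eps$-active for $\{x\}$.

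Call the edges strictly between these two \emph{inner}. For each sign, at most $e-2$ inner edges are active. Apply Lemma \ref{l:one} repeatedly, starting from the seed just after the removal of $x$. It shows that all seeds up to the first active inner edge are adjacent to $\FF$. The same argument applies backwards from the restoration of $x$. So $\dep(\gamma)\le1$ unless there are two active inner edges.

Suppose that there are two. Then $e=3$, one of them is only $+$-active, and the other is only $-$-active. Let the first lead from $s$ to $s'=\mu_js$, and let the second start at $r$. Some $\mu_k$ creates $x$ at $s$, with $k\neq j$, and $b_{jk;s}\neq0$ by Lemma \ref{l:one}. The seed $r$ is within distance $2$ of $\FF$, so at most two of its variables are incompatible with $x$.

Let $\pi$ be the part of $\gamma$ from $s'$ to $r$. It has no active edge. It is a geodesic, since otherwise we could shorten $\gamma$ to a path of excess at most $2$ that still has three $+$-active edges.

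Let $\eps$ be the sign for which the edge from $s$ to $s'$ is active. Then $g^\eps_j(x;s')\ne0$. By \eqref{e:one}, we also have $g^{-\eps}_k(x;s')=g^{-\eps}_k(x;s)=-1$. Both $g$-vectors are constant along $\pi$, so $\pi$ never mutates in direction $j$ or $k$. Lemma \ref{l:two} now shows that every seed of $\pi$ is within distance $2$ of $\FF$.

(2) Define the \emph{state} of a seed $t$ to be the pair
\[
\bigl(B_t,\ (\gv^+(x;t))_{x\in U}\bigr).
\]
By Theorem \ref{t:trop}(e), the state of $t$ and the index $k$ determine the state of $\mu_kt$. By Theorem \ref{t:trop}(d), the cluster $[t]$ lies in $\FF$ if and only if all the $g$-vectors in its state belong to $\{\ee_1,\dots,\ee_n\}$.

Let $w$ be a seed of $\gamma$. By Lemma \ref{l:active}, one of the two parts of $\gamma$ joining $w$ to an end has at most $\lfloor e/2\rfloor$ edges that are $+$-active. Follow this part from $w$ until it first meets $\FF$, obtaining seeds $w=t_0,t_1,\dots,t_q$. The second component of the state changes at most $\lfloor e/2\rfloor$ times, and its final value occurs only at $t_q$. So $t_0,\dots,t_{q-1}$ have at most $m(\gamma)\lfloor e/2\rfloor$ distinct states.

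Whenever a state repeats, delete the directions between its two occurrences from the mutation sequence. Applied to $w$, the shortened sequence passes through a subsequence of the old states and ends in the same state. In particular it still ends in $\FF$. When no repetition is left, its length is at most $m(\gamma)\lfloor e/2\rfloor$.
\end{proof}

\begin{remark}\label{r:main}
(1) The bounds in part (1) are attained in type $A_2$, with an edge of the pentagon as the face. Stepping out and back gives excess $2$ and depth $1$. Going around the other four edges gives excess $3$ and depth $2$.

(2) In finite mutation type, a geodesic whose ends are at distances $r_1$ and $r_2$ from a face stays within distance $m(r_1+r_2)$ of it. Indeed, joining both ends to the face gives a path of excess at most $2(r_1+r_2)$.

(3) Linear growth in the excess cannot be improved, since going to distance $r$ and returning has excess $2r$. The constant must also depend on the algebra, even in type $A_n$. Let $x$ be the diagonal cutting off one vertex $p$ of an $(n+3)$-gon, with $n\ge11$. By \cite{P}, the face $\FF_x$ has diameter $2n-6$. The fan at $p$ is at distance $n$ from every vertex of $\FF_x$. So some path has excess $6$ and depth $n$.
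\end{remark}

\section{Sharpness and failure of stability}\label{s:sharp}

\subsection{Excess four}

\begin{theorem}\label{t:four}
For every $N\ge3$ there is a cluster algebra of rank $3N-2$, given by an oriented tree, that has a face and a path with ends in this face of excess $4$ and depth at least $N$.
\end{theorem}

\begin{proof}
Triangulations of a polygon with vertices $0,1,\dots,N+2$ are the clusters of type $A_N$ \cite{FZ2}. Put $x=(1,N+2)$ and $y=(1,3)$, and consider the triangulations
\[
T_0=\{x\}\cup\{(2,j):4\le j\le N+2\},\qquad T_1=\{y\}\cup\{(0,j):3\le j\le N+1\}.
\]
Starting from $T_0$, flip $x,(2,N+2),(2,N+1),\dots,(2,4)$ in this order. The result is the fan at $0$, whose $N$ diagonals all cross $x$. Flipping $(0,2)$ then gives $T_1$. This takes $N+1$ flips in total.

The quiver of $T_1$ is a path. Let $M=2N-2$, and add vertices $\omega_1,\dots,\omega_M$, each with a single arrow to $y$. Call the resulting seed $t$. Mutating at all the new vertices gives a seed $t'$ with new variables $\omega'_i=(1+y)/\omega_i$. This does not change the quiver on the diagonals.

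The faces determined by $\{\omega_1,\dots,\omega_M\}$ and by $\{\omega'_1,\dots,\omega'_M\}$ are therefore two copies of the flip graph, in which $t$ and $t'$ correspond to $T_1$. Within either copy, crossing diagonals are incompatible by Theorem \ref{t:CL}(a). The diagonal $x$ can be reached from $T_1$ without flipping $y$, and the exchange relations of those flips do not involve the added vertices. So $x$ is the same cluster variable in both copies.

Let $u,u'\in\FF_x$ be the two copies of $T_0$. Let $\gamma$ go from $u$ to $t$ by the flips above, then to $t'$, and then to $u'$ by the reverse flips. Its length is $2(N+1)+M=4N$. It passes through a cluster with $N$ variables incompatible with $x$, so $\dep(\gamma)\geq N$.

We claim that every path from $u$ to $u'$ has length at least $4N-4$. Suppose first that the path visits a cluster $o$ containing $y$. Then $o$ omits the $N-1$ diagonals $(2,j)$ of $u$ and those of $u'$, because they cross $y$. For each $i$, it also omits $\omega_i$ or $\omega_i'$. So the length is at least
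\[
|u\setminus o|+|u'\setminus o|\ge2(N-1)+M=4N-4.
\]

Now suppose that no cluster on the path contains $y$. The path removes every $\omega_i$ and creates every $\omega_i'$. No edge exchanges $\omega_i$ with $\omega'_j$ for $i\ne j$, since these are compatible. No edge exchanges $\omega_i$ with $\omega_i'$ either. Otherwise $y=\omega_i\omega_i'-1$ would be a polynomial in a cluster not containing $y$. So the length is at least $2M=4N-4$.

Thus $\exc(\gamma)\le4$. Equality holds by Theorem \ref{t:main}(1), because $N\geq3$.
\end{proof}

\subsection{A cluster algebra of rank five}

From now on we consider the pattern with initial seed $t$ and initial matrix
\[
B=\begin{pmatrix}
0&2&-2&0&-1\\
-2&0&2&0&1\\
1&-1&0&1&0\\
0&0&-2&0&0\\
1&-1&0&0&0
\end{pmatrix},\qquad D=\operatorname{diag}(1,1,2,1,1).
\]
We shall find two faces such that each of the two projections maps one isomorphically onto the other. Where the two isomorphisms disagree strongly, the faces must be far apart.

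\begin{lemma}\label{l:three}
Let $s=((x_1,\dots,x_5),B)$ be any seed with matrix $B$. The seeds $\mu_2\mu_1\mu_5s$ and $\mu_1\mu_2\mu_5s$ can be renumbered as seeds $u^+$ and $u^-$ with the following properties.
\begin{enumerate}
\item[(a)] Both have matrix $B$ and the same fifth variable $x$. The seed $u^-$ arises from $u^+$ by applying $\mu_2$ and interchanging the indices $1$ and $2$.
\item[(b)] In the pattern of sign $\eps$, we have $\cc^s_{i;u^\eps}=\ee_i$ for $i\le4$, and $\gv^\eps(x;s)=-\ee_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $\mu_5B$, $\mu_1\mu_5B$ and $\mu_2\mu_1\mu_5B$ are
\[
\left(\begin{smallmatrix}
0&1&-2&0&1\\-1&0&2&0&-1\\1&-1&0&1&0\\0&0&-2&0&0\\-1&1&0&0&0
\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}
0&-1&2&0&-1\\1&0&0&0&-1\\-1&0&0&1&1\\0&0&-2&0&0\\1&1&-2&0&0
\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}
0&1&2&0&-2\\-1&0&0&0&1\\-1&0&0&1&1\\0&0&-2&0&0\\2&-1&-2&0&0
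\end{smallmatrix}\right).
\]
Let $\mu_5$ create $y$ at $s$, and let $\mu_i$ create $z_i$ at $\mu_5s$ for $i=1,2$. At $\mu_5s$, the directions $1$ and $2$ span a pentagon. Let $x$ be its fifth variable, besides $x_1,x_2,z_1,z_2$. The two seeds then have clusters $(z_1,x,x_3,x_4,y)$ and $(x,z_2,x_3,x_4,y)$. Renumber them as
\[
u^+=(y,z_1,x_3,x_4,x),\qquad u^-=(z_2,y,x_3,x_4,x).
\]
The third matrix above, read in the order $5,1,3,4,2$, is $B$. The matrix $\mu_2B$ with the indices $1,2$ interchanged is also $B$. This proves (a).

Along $\mu_5,\mu_1,\mu_2$, formula \eqref{e:c} leaves $\cc_3=\ee_3$ and $\cc_4=\ee_4$ unchanged. The triple $(\cc_1,\cc_2,\cc_5)$ becomes successively
\[
(\ee_1+\ee_5,\ \ee_2,\ -\ee_5),\quad(-\ee_1-\ee_5,\ \ee_1+\ee_2+\ee_5,\ \ee_1),\quad(\ee_2,\ -\ee_1-\ee_2-\ee_5,\ \ee_1).
\]
So the $c$-vectors of $u^+$ are $\ee_1,\dots,\ee_4$ and $-\ee_1-\ee_2-\ee_5$. Theorem \ref{t:trop}(c) gives $\gv^+(x;s)=-\ee_5$.

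The matrix $-B$ arises from $B$ by interchanging $1$ and $2$ and negating $b_{34}$ and $b_{43}$. These two entries play no role in the computation. Interchanging $1$ and $2$ throughout therefore proves (b) for $\eps=-$.
\end{proof}

Let $x$ and $u^\pm$ be given by Lemma \ref{l:three} for $s=t$. Put
\[
\FF=\FF_x,\qquad \FF'=\FF_{x_{5;t}},\qquad P^\eps=P^\eps_{\{x\}}.
\]

\begin{lemma}\label{l:transport}
For every composition $\mu$ of mutations in directions $1,\dots,4$, we have
\[
\gv^\eps(x;\mu t)=-\ee_5,\qquad P^\eps(\mu t)=[\mu u^\eps].
\]
\end{lemma}

\begin{proof}
The first equality follows from Theorem \ref{t:trop}(e). For the second, work in the pattern of sign $\eps$. It suffices to show that the condition ``$\cc^s_{i;v}=\ee_i$ for all $i\le4$'' passes from $(s,v)$ to $(s',v')=(\mu_ks,\mu_kv)$ for every $k\le4$.

By \eqref{e:c} and Theorem \ref{t:trop}(b), we have $\cc^{s'}_{k;v'}=\ee_k$, and $\cc^{s'}_{i;v'}=\ee_i+a_i\ee_k$ for the other $i\le4$, with some integers $a_i$. Column $i$ of $(C^{s'}_{v'})^{-1}$ is then $\ee_i-a_i\ee_k$. Both $\ee_i+a_i\ee_k$ and $\ee_i-a_i\ee_k$ are sign-coherent, so $a_i=0$.
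\end{proof}

We next describe the two faces. Let $K_1$ be the upper left $4\times4$ block of $B$, and let $K_2=\mu_4K_1$. These are the matrices of the triangulations of a disc with one marked point on its boundary and three orbifold points of equal weight. By \cite[Sections 4 and 9]{FST}, their exchange graph is the flip graph $\Gamma$ of this orbifold, and flips correspond to matrix mutations.

A triangulation consists of three arcs $\alpha_1,\alpha_2,\alpha_3$ ending at the orbifold points, listed in their order at the marked point, and a loop $\lambda$. The loop encloses $\alpha_\eta$ and $\alpha_{\eta+1}$ for some $\eta\in\{1,2\}$. Its \emph{standard numbering} is
\[
(\alpha_1,\alpha_2,\lambda,\alpha_3)\ \text{ if }\eta=1,\qquad(\alpha_2,\alpha_3,\lambda,\alpha_1)\ \text{ if }\eta=2.
\]
With this numbering and the appropriate orientation of the disc, its matrix is $K_\eta$.

The braid group
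\[
\mathrm{Br}=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle
\]
is the mapping class group of a disc with three distinguished points \cite[Chapter 9]{FM}. It acts simply transitively on the triples $(\alpha_1,\alpha_2,\alpha_3)$. So, once a base triple is chosen, the vertices of $\Gamma$ are the pairs $(\beta,\eta)\in\mathrm{Br}\times\{1,2\}$. We choose the generators so that right multiplication by $\sigma_i$ moves $\alpha_{i+1}$ across $\alpha_i$. Put $\delta=\sigma_2\sigma_1$. Every edge of $\Gamma$ has one of the following forms:
\begin{equation}\label{e:edges}
\begin{aligned}
(\beta,\eta)&\to(\beta\sigma_\eta,\eta)&&\text{flip of arc $2$, undone by the flip of arc $1$},\\
(\beta,1)&\to(\beta\delta,2)&&\text{flip of arc $4$},\\
(\beta,2)&\to(\beta,1)&&\text{flip of arc $3$}.
\end{aligned}
\end{equation}

Identify $\FF'$ with $\Gamma$ so that $t=(1,1)$, and identify $\FF$ with $\Gamma$ so that $u^+=(1,1)$. Both seeds carry the standard numbering. By Lemma \ref{l:three}(a), we have $u^-=(\sigma_1,1)$, again with the standard numbering. Left multiplication by $\mathrm{Br}$ commutes with numbered flips. So Lemma \ref{l:transport} says that the two projections from $\FF'$ to $\FF$ are
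\begin{equation}\label{e:proj}
P^+(\beta,\eta)=(\beta,\eta),\qquad P^-(\beta,\eta)=(\sigma_1\beta,\eta).
\end{equation}

\begin{lemma}\label{l:period}
For every $q\geq0$, the seed $(\delta^{3q},1)$ of $\FF'$ has matrix $B$ in its standard numbering.
\end{lemma}

\begin{proof}
The upper left block is $K_1$, and the fifth column is determined by the fifth row and $D$. We pass from $(\beta,1)$ to $(\beta\delta,1)$ by applying $\mu_4$, then $\mu_3$, and reading the first four indices in the order $4,1,3,2$. Three such steps transform $(b_{51},\dots,b_{54})$ as follows:
\[
(1,-1,0,0)\mapsto(0,1,0,-1)\mapsto(-1,0,2,-1)\mapsto(1,-1,0,0).\qedhere
\]
\end{proof}

\begin{theorem}\label{t:five}
In the cluster algebra with initial matrix $B$, for every $N\ge1$ there is a path $\gamma_N$ with ends in $\FF$ such that
\[
\ell(\gamma_N)=6N+12,\qquad\exc(\gamma_N)=5,\qquad\dep(\gamma_N)\ge N.
\]
In particular, the non-leaving-face property is not stable for this algebra.
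\end{theorem}

\begin{proof}
Put $\Delta=\sigma_1\delta$. Then $\mathrm{Br}=\langle\Delta,\delta\mid\Delta^2=\delta^3\rangle$. The element $\delta^3$ is central, and $\delta\sigma_1\delta=\sigma_1^{-1}\delta^3$. Hence
\[
\delta\,\sigma_1^N\,(\delta\sigma_1\delta)^N\,\delta^2=\delta^{3N+3}.
\]
Read the word on the left as a path $\pi_N$ in $\FF'$ starting at $t=(1,1)$. By \eqref{e:edges}, each letter $\sigma_1$ takes one edge and each letter $\delta$ takes two. So $\pi_N$ has length $6N+6$. It passes through $w=(\delta\sigma_1^N,1)$ and ends at $t_N=(\delta^{3N+3},1)$.

By Lemma \ref{l:period}, we may apply Lemma \ref{l:three} to $t_N$. The variable it produces has $\gv^-$-vector $-\ee_5$ with respect to $t_N$. By Lemma \ref{l:transport} and Theorem \ref{t:trop}(d), this variable is $x$. Lemma \ref{l:three}(b) then shows that three mutations lead from $t_N$ to $P^-(t_N)$. Let $\gamma_N$ consist of the three edges from $u^+$ to $t$, the path $\pi_N$, and these last three edges. Its length is $6N+12$. By \eqref{e:proj}, its ends in $\FF$ are
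\[
(1,1)\qquad\text{and}\qquad(\sigma_1\delta^{3N+3},1).
\]

We first compute the excess. Let $h\colon\mathrm{Br}\to\mathbb Z$ be the homomorphism with $h(\sigma_1)=h(\sigma_2)=1$. Put
\[
H(\beta,1)=h(\beta)+1,\qquad H(\beta,2)=h(\beta).
\]
The function $H$ increases by exactly $1$ along every arrow in \eqref{e:edges}. So a path in $\Gamma$ that follows these arrows is a geodesic. The word $\sigma_1\delta^{3N+3}$ gives such a path between the ends of $\gamma_N$, of length $6N+7$. By Theorem \ref{t:FGL}, distances in $\FF$ agree with distances in $\GG$. Hence $\exc(\gamma_N)=5$.

We now bound the depth. The quotient $\mathrm{Br}/\langle\delta^3\rangle$ is the free product of $\langle\Delta\rangle\cong\mathbb Z/2$ and $\langle\delta\rangle\cong\mathbb Z/3$. In it, $\sigma_1=\Delta\delta^{-1}$ and $\sigma_2=\delta^{-1}\Delta$. So an edge of $\Gamma$ multiplies $\beta$ on the right by a word with at most one letter $\Delta$. The distance between $(\beta,1)$ and $(\beta',1)$ is therefore at least the number of letters $\Delta$ in the reduced form of $\beta^{-1}\beta'$.

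By \eqref{e:proj}, the vertices $P^+(w)$ and $P^-(w)$ correspond to $\beta=\delta\sigma_1^N$ and $\beta'=\Delta\sigma_1^N$. In the free product,
\[
\beta^{-1}\beta'=(\delta\Delta)^N\,\delta^{-1}\Delta\,(\Delta\delta^{-1})^N=(\delta\Delta)^N\,\delta\,(\Delta\delta^{-1})^{N-1}.
\]
The last word is reduced and contains $2N-1$ letters $\Delta$. Let $o\in\FF$ be a vertex nearest to $w$. Both projections fix $o$ and do not increase distances, so
\[
2N-1\le d\bigl(P^+(w),P^-(w)\bigr)\le d\bigl(P^+(w),o\bigr)+d\bigl(o,P^-(w)\bigr)\le 2\,d(w,\FF).
\]
Thus $d(w,\FF)\ge N$.
\end{proof}

\begin{remark}
(1) The path $\pi_N$ follows the arrows in \eqref{e:edges}, so it is a geodesic. Its ends are within distance $3$ of $\FF$, while its vertex $w$ is at distance at least $N$. So Remark \ref{r:main}(2) also fails for general cluster algebras.

(2) Two questions are not settled here. The algebras in Theorem \ref{t:four} depend on $N$, and we do not know whether a single algebra has paths of excess $4$ and unbounded depth. The matrix in Theorem \ref{t:five} is not skew-symmetric, and we do not know whether stability can fail for a skew-symmetric one.
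\end{remark}

\end{document}
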